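# A short proof of the phase transition in asymmetric quantum anharmonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kargol, Kondratiev and Kozitsky proved that a quantum anharmonic crystal in dimension $d\ge3$ has a first-order phase transition at large mass and coupling, even if the potential has no symmetry. We give a short, self-contained proof. After the Feynman–Kac formula, it uses only elementary inequalities for finite-dimensional integrals. It also shows that the mass need not be large, and it gives an explicit coupling threshold.

## 1. Introduction

### The theorem

Let $U:\mathbb R\to\mathbb R$ be continuous, with $U(u)/u^2\to\infty$ as $|u|\to\infty$. This includes the potentials of [1], where $U(u)=au^2/2+V(u)$ and $V(u)\ge A_V|u|^{2r}+B_V$ with $A_V>0$, $r>1$.

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ even, and put $N=L^d$. For a mass $m>0$, a coupling $J\ge0$ and a field $h\in\mathbb R$, define
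$$
H(J,h)=-\frac1{2m}\sum_{x\in\Lambda}\frac{\partial^2}{\partial q_x^2}+W(q),\qquad
W(q)=\sum_x\big(U(q_x)-hq_x\big)-J\sum_{xy}q_xq_y .
$$
Here $xy$ runs over the $dN$ nearest-neighbour edges. The pressure at inverse temperature $\beta$ is the convex function
$$
p(h)=\lim_{L\to\infty}p_\Lambda(h),\qquad
p_\Lambda(h)=\frac1N\log\frac{\operatorname{Tr}e^{-\beta H(J,h)}}{\operatorname{Tr}e^{-\beta H(0,0)}} .
$$
It differs from the pressure of [1] by a constant independent of $h$. The limit is known to exist and to be the same for free boundary conditions; the Appendix reproves this. The polarization is $p'/\beta$, and a *first-order phase transition* is a jump of $p'$.

Put
$$
\mathcal E(k)=\sum_{i=1}^d(1-\cos k_i),\qquad
\mathcal J=\frac1{(2\pi)^d}\int_{(-\pi,\pi]^d}\frac{dk}{\mathcal E(k)} .
$$
The integral is finite for $d\ge3$. Let $B$ be a standard Brownian bridge on $[0,\beta]$.

**Theorem 1.** *Let $d\ge3$, and let $\beta,m_*,\sigma>0$ be arbitrary. Define positive constants $R,\gamma,J_*$ by*
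$$
R^2=\sigma^2+1+\frac{\beta}{12m_*},\qquad
\gamma=\mathbb P\big(\max|B|\le\sqrt{m_*}\big)\,
\frac{\min_{|u|\le R+3}e^{-\beta U(u)}}{\int e^{-\beta U(u)}\,du},\qquad
J_*=\frac{\log(1/\gamma)}{\beta d}+\frac{\mathcal J}{2\beta}.
$$
*For all $m\ge m_*$ and $J>J_*$ there is $h_*\in\mathbb R$ such that*
$$
p'_+(h_*)-p'_-(h_*)\ge\beta\sigma .
$$

### Previous results

Fröhlich, Simon and Spencer [5, Theorem 3.5] used infrared bounds to prove phase transitions without symmetry in classical models. Dyson, Lieb and Simon [6] extended infrared bounds to quantum systems. Symmetric quartic crystals were treated in [9, 10].

For asymmetric quantum crystals, the best result we know is Theorem 3.25 of [1], first presented in [2]:

> For $d\ge3$ and every $\beta$, there exist $m_*,J_*>0$ such that, for all $m>m_*$ and $J>J_*$, the derivative $p'$ is discontinuous at some $h_*$.

This is the new result singled out in the introduction of [1], and we take it as that paper's main theorem. It also appears in the monograph [3, §6.3.3] and in the survey [4], which outlines the same argument. We know of no different proof.

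### What is new

Theorem 1 contains this statement, including the uniformity of $J_*$ in $m$. In addition, $m_*$ is arbitrary, $J_*$ is explicit, and the jump is bounded from below.

The main simplification is to *work at the field that minimizes the finite-volume pressure*. There the mean displacement is exactly zero, so the field drops out of the energy estimate. No estimate uniform in $h$ and no infinite-volume state is then needed.

| Used in the proof in [1] | Replaced here by |
|---|---|
| Garsia–Rodemich–Rumsey and FKG inequalities, for a second-moment bound at every $h$ (Proposition 2.3, Lemmas 3.16, 3.24) | Jensen's inequality at one field (Lemma 2) |
| Sign of the polarization at large fields (Lemma 3.23) | Existence of a minimizer |
| Gaussian domination for loop-valued spins and the Bruch–Falk inequality, both quoted (Lemma 3.12, Proposition 3.18) | One finite-dimensional bound, proved in full (Lemma 3) |
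| Tempered Gibbs measures, their compactness, the ergodic theorem, and the theorem that differentiability of $p$ implies uniqueness (§§2.4–2.8) | Jensen's inequality again (§2.4) |

The tools we keep are classical. Gaussian domination, and the idea of playing it against an energy bound, come from [5]. We prove it by the maximizer argument of [6, 7], restricted to finitely many values as in [12]. We apply it in space and imaginary time together; compare [11] for the quantum Ising model. The last step is a form of Griffiths' argument [8], which [1] uses only for symmetric models.

Section 2 is the whole proof. Section 3 is not needed for it, and shows that the same argument covers the rotation-invariant models of [1]. We do not treat the comparison and quantum stabilization results of [1]. Theorem 1 is consistent with stabilization at small mass, since $J_*\to\infty$ as $m_*\to0$.

## 2. Proof of Theorem 1

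### 2.1. Discretizing time

We use the Feynman–Kac formula [13]. With $B$ now a bridge in $\mathbb R^N$, it states that
$$
\operatorname{Tr}e^{-\beta H}=\Big(\frac m{2\pi\beta}\Big)^{N/2}\,
\mathbb E\int_{\mathbb R^N}\exp\Big(-\int_0^\beta W\big(q+B(\tau)/\sqrt m\big)\,d\tau\Big)\,dq. \tag{1}
$$
Let $n\ge4$ be even and $\varepsilon=\beta/n$. Replace the time integral by its Riemann sum at the points $\varepsilon t$, $0\le t<n$.

The result converges to (1) as $n\to\infty$. Indeed, for each continuous path $B$ the $q$-integrals converge by dominated convergence, since $W(q)\ge|q|^2-C$. By Hölder's inequality they are all at most $\int e^{-\beta W}dq$, so their expectations converge too.

The approximation is a classical spin system on the torus $T=\Lambda\times\mathbb Z/n\mathbb Z$. To write it down, define a probability measure $\lambda$ on $\mathbb R^n$ by
$$
\lambda(\mathcal A)\ \propto\ \mathbb E\int_{\mathbb R}\mathbf 1_{\mathcal A}(\varphi)\,e^{-\varepsilon\sum_tU(\varphi_t)}\,du,
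\qquad \varphi_t=u+B(\varepsilon t)/\sqrt m. \tag{2}
$$
With $t$ taken modulo $n$, its Lebesgue density is proportional to
$$
\exp\Big(-\frac m{2\varepsilon}\sum_t(\varphi_{t+1}-\varphi_t)^2-\varepsilon\sum_tU(\varphi_t)\Big).
$$
For $\varphi\in\mathbb R^T$ put
$$
M=\frac1{|T|}\sum_{z\in T}\varphi_z,\qquad
X=\varepsilon J\sum_t\sum_{xy}\varphi_{x,t}\varphi_{y,t}+\beta NhM,\qquad
Z(h)=\int e^X\,d\lambda^{\otimes\Lambda}.
$$
Let $\langle\cdot\rangle$ denote expectation under $Z^{-1}e^Xd\lambda^{\otimes\Lambda}$. It is invariant under translations of $T$. Write $o$ for the origin of $T$.

The function $P_L(h)=N^{-1}\log Z(h)$ is smooth and convex, with $P_L'=\beta\langle M\rangle$. We have shown that $P_L\to p_\Lambda$ as $n\to\infty$. Pointwise convergence of convex functions on $\mathbb R$ is locally uniform, so we can fix $n=n(L)$ with $|P_L-p_\Lambda|\le1/L$ on $[-L,L]$. Then
$$
P_L\to p\quad\text{locally uniformly as }L\to\infty. \tag{3}
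$$

### 2.2. At the minimizing field, the spins are large

**Lemma 2.** *The function $P_L$ has a minimizer $h_L$, and the sequence $(h_L)$ is bounded. At $h=h_L$,*
$$
\langle\varphi_o^2\rangle\ge R^2-\frac{\log(1/\gamma)}{\beta dJ}. \tag{4}
$$

*Proof.* By Hölder's inequality, the total mass of the right side of (2) is at most $\int e^{-\beta U}$. If $u\in[R+1,R+2]$ and $\max|B|\le\sqrt{m_*}$, then every $\varphi_t$ lies in $[R,R+3]$. Hence $\lambda(\text{all }\varphi_t\ge R)\ge\gamma$. In the same way, $\lambda(\text{all }\varphi_t\le-R)\ge\gamma$.

In $Z(h)$, impose at every site the first event if $h\ge0$, and the second if $h<0$. This gives
$$
P_L(h)\ge\beta dJR^2+\beta R|h|+\log\gamma. \tag{5}
$$
So $P_L$ has a minimizer $h_L$. Since $P_L(h_L)\le P_L(0)\to p(0)$, (5) also shows that $(h_L)$ is bounded.

At $h_L$ we have $\langle M\rangle=0$. Jensen's inequality gives $1/Z=\langle e^{-X}\rangle\ge e^{-\langle X\rangle}$. Therefore
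$$
P_L(h_L)\le\frac{\langle X\rangle}N=\frac{\varepsilon J}N\sum_t\sum_{xy}\langle\varphi_{x,t}\varphi_{y,t}\rangle\le\beta dJ\langle\varphi_o^2\rangle .
$$
Comparing with (5) proves (4). ∎

### 2.3. At every field, the spins stay near their average

Put $\mathcal J_L=N^{-1}\sum_{k\ne0}1/\mathcal E(k)$, where $k$ runs over $(2\pi/L)\mathbb Z^d\cap(-\pi,\pi]^d$. Since $\mathcal E(k)\ge2|k|^2/\pi^2$ and $d\ge3$, these Riemann sums converge to $\mathcal J$.

**Lemma 3.** *For every $h$,*
$$
\langle\varphi_o^2\rangle-\langle M^2\rangle\le\frac{\mathcal J_L}{2\beta J}+\frac\beta{12m}.
$$

*Proof.* Give the space edges of $T$ weight $c=\varepsilon J$ and the time edges weight $c=m/\varepsilon$. Let $A$ be the weighted Laplacian, so that $(f,Af)=\sum_{zz'}c_{zz'}(f_z-f_{z'})^2$. Our measure is proportional to $e^{-(\varphi,A\varphi)/2}\prod_z\rho(d\varphi_z)$, where
$$
\rho(du)=e^{-\varepsilon(U(u)-dJu^2-hu)}du
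$$
is a finite measure. We first prove Gaussian domination: for all $f\in\mathbb R^T$,
$$
Y(f):=\int e^{-(\varphi+f,\,A(\varphi+f))/2}\prod_z\rho(d\varphi_z)\ \le\ Y(0). \tag{6}
$$

All sides of $T$ are even. So for any edge there is a reflection $r$ that swaps its endpoints, preserves the weights, and exchanges two halves $T_+,T_-$ of $T$. The edges joining the halves are $\{z,rz\}$, with $z$ in a subset $\partial\subset T_+$.

On each such edge use the identity $e^{-c(u-v)^2/2}=\mathbb E\,e^{i\sqrt c\,\xi(u-v)}$, with independent standard normal variables $\xi_z$. This gives $Y(g)=\mathbb E\big[\Phi_g\overline{\Phi_{g\circ r}}\big]$, where
$$
\Phi_g=\int\exp\Big(-\frac12\sum_{zz'\subset T_+}c_{zz'}(\psi_z-\psi_{z'})^2+i\sum_{z\in\partial}\sqrt{c_{z,rz}}\,\xi_z\psi_z\Big)\prod_{z\in T_+}\rho(d\varphi_z),
\qquad\psi=\varphi+g.
$$
Let $g^\pm$ be the $r$-invariant function equal to $g$ on $T_\pm$. Since $\Phi_g$ depends only on the restriction of $g$ to $T_+$, the Cauchy–Schwarz inequality gives
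$$
Y(g)^2\le Y(g^+)\,Y(g^-). \tag{7}
$$

Now maximize $Y$ over the finitely many functions $g:T\to f(T)$. Choose a maximizer with the fewest *bad* edges, meaning edges with $g_z\ne g_{z'}$. If it has a bad edge, take the reflection through that edge. By (7), both $g^+$ and $g^-$ are maximizers. Neither has a bad edge joining the halves, so together they have fewer than twice as many bad edges as $g$. This contradicts the choice of $g$. Thus $g$ is constant, and $Y(f)\le Y(g)=Y(0)$, proving (6).

Applying (6) to $\pm sf$ gives $\langle\cosh(s(\varphi,Af))\rangle\le e^{s^2(f,Af)/2}$. The terms of order $s^2$ yield
$$
\langle(\varphi,Af)^2\rangle\le(f,Af).
$$
Choose $f$ with $Af=\delta_o-1/|T|$, which is possible because the right side sums to zero. Then $(\varphi,Af)=\varphi_o-M$, and $\langle\varphi_oM\rangle=\langle M^2\rangle$ by translation invariance. Plane waves diagonalize $A$, with eigenvalues $2\varepsilon J\mathcal E(k)+(4m/\varepsilon)\sin^2(\pi j/n)$, $j\in\mathbb Z/n\mathbb Z$. Hence
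$$
\langle\varphi_o^2\rangle-\langle M^2\rangle\le(f,Af)=\frac1{\beta N}\sum_{(k,j)\ne(0,0)}\frac1{2J\mathcal E(k)+4m\varepsilon^{-2}\sin^2(\pi j/n)}. \tag{8}
$$
The terms with $j=0$ contribute $\mathcal J_L/(2\beta J)$. In the others, drop $\mathcal E(k)$ and use $\sum_{j=1}^{n-1}\sin^{-2}(\pi j/n)=(n^2-1)/3$. They contribute at most $\beta/(12m)$. ∎

### 2.4. The jump

Work at $h=h_L$. By Lemmas 2 and 3,
$$
\liminf_{L\to\infty}\langle M^2\rangle\ge R^2-\frac\beta{12m}-\frac{J_*}J>\sigma^2 .
$$
Fix $s>0$. The function $u\mapsto\cosh\sqrt u$ is convex and increasing on $[0,\infty)$. So for large $L$, Jensen's inequality gives
$$
\frac{Z(h_L+s)+Z(h_L-s)}{2Z(h_L)}=\langle\cosh(\beta NsM)\rangle\ge\cosh(\beta Ns\sigma)\ge\tfrac12e^{\beta Ns\sigma}.
$$
Thus
$$
\max_\pm P_L(h_L\pm s)\ge P_L(h_L)+\beta\sigma s-\frac{\log2}N.
$$
Pass to a subsequence along which $h_L\to h_*$. By (3), $h_*$ minimizes $p$. So both differences $p(h_*\pm s)-p(h_*)$ are nonnegative, and by the last display one of them is at least $\beta\sigma s$. Hence
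$$
p(h_*+s)+p(h_*-s)-2p(h_*)\ge\beta\sigma s\qquad\text{for all }s>0.
$$
Divide by $s$ and let $s\downarrow0$. This proves Theorem 1. ∎

## 3. Further consequences

### 3.1. Vector oscillators

Let $q_x,h\in\mathbb R^\nu$, and read products as scalar products. Assume that $U$ is continuous and $U(u)/|u|^2\to\infty$. In the definition of $\gamma$, use a $\nu$-dimensional bridge and the maximum norm.

**Corollary 4.** *Theorem 1 holds for one of the partial derivatives $\partial_ip$, at some $h_*\in\mathbb R^\nu$. If $U$ is even, one can take $h_*=0$.*

*Proof.* In Lemma 2, impose $\pm\varphi^i_t\ge R$ for each component $i$, with the sign of $h^i$. Then (5) becomes
$$
P_L(h)\ge\nu\beta dJR^2+\beta R\sum_i|h^i|+\log\gamma .
$$
At a minimizer in $\mathbb R^\nu$, the same Jensen bound shows that some component satisfies (4). Lemma 3 holds for each component, with vector-valued $f$ and $\xi$ in its proof. Apply §2.4 along a subsequence on which the component is fixed. If $U$ is even, then $P_L$ is even and convex, so we can take $h_L=0$. ∎

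### 3.2. The quartic threshold

**Corollary 5.** *Let $d\ge3$ and $U(u)=-\alpha|u|^2+\eta|u|^4$ on $\mathbb R^\nu$, with $\alpha,\eta>0$. Put $\theta=\alpha/(2\eta(\nu+2))$. Then $\partial_1p$ jumps at $h=0$ whenever*
$$
8m\theta^2J\,\tanh^2\!\Big(\beta\sqrt{J/(2m\mathcal J)}\Big)>\mathcal J. \tag{9}
$$

*Proof.* Take $h_L=0$. We replace Lemma 2 by a moment bound in the spirit of [9, 10]. Write the density of our measure as $e^{-S}$, and let $D=\sum_z\partial/\partial\varphi_z^1$. Integration by parts gives $\langle D^2S\rangle=\langle(DS)^2\rangle\ge0$. Since $D$ annihilates $(\varphi,A\varphi)$, rotation invariance yields
$$
2dJ\le\langle\partial_1^2U(\varphi_o)\rangle=-2\alpha+4\eta(\nu+2)\langle(\varphi^1_o)^2\rangle .
$$
So $\langle(\varphi_o^1)^2\rangle\ge\theta$.

Next define
$$
\Psi(y)=\sum_{j\in\mathbb Z}\frac y{1+4\pi^2mj^2y/\beta}=y\,v\coth v,\qquad v=\sqrt{\beta/(4my)} .
$$
The series shows that $\Psi$ is concave, with $\Psi(0)=0$. Let $n\to\infty$ in (8), indexing by $-n/2<j\le n/2$. By dominated convergence, the right side tends to
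$$
\frac1N\sum_{k\ne0}\Psi\Big(\frac1{2\beta J\mathcal E(k)}\Big)+\frac\beta{12mN}
\ \le\ \Psi\Big(\frac{\mathcal J_L}{2\beta J}\Big)+\frac\beta{12mN}.
$$
Taking $n(L)$ large enough, we obtain
$$
\liminf_{L\to\infty}\langle(M^1)^2\rangle\ge\theta-\Psi\big(\mathcal J/(2\beta J)\big).
$$
The right side is positive exactly when (9) holds. Now apply §2.4. ∎

Condition (9) says that $8m\theta^2J>\mathcal J$ and $\beta>\beta_*$, where $\beta_*$ gives equality. Equivalently, $\beta_*$ solves
$$
2\beta J\theta\,f\big(\beta/(4m\theta)\big)=\mathcal J,\qquad f(v\tanh v)=\frac{\tanh v}{v}.
$$
This is the condition of [1, Theorem 3.20], with $\theta$ in place of $\vartheta_*$. The two constants agree for $\nu=1$. For $\nu>1$, [1] defines $\vartheta_*=\nu\theta$ as a bound on the sum over components, but its proof uses it as a bound on one component. We have used the one-component value.

### 3.3. Multiple Gibbs measures

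Theorems 3.20 and 3.21 of [1] are phrased in terms of Gibbs measures. Their conclusion follows from Corollaries 5 and 4 by a standard compactness argument (compare [14, Chapter 4]).

Let $\lambda_\infty$ be the continuous-time version of (2). It is a measure on loops $\omega:[0,\beta]\to\mathbb R^\nu$. Write $\|\omega\|$ for the $L^2$ norm. By the growth of $U$, the function $e^{\kappa\|\omega\|^2}$ is $\lambda_\infty$-integrable for every $\kappa$.

A *Euclidean Gibbs measure* is a law of loops $(\omega_x)_{x\in\mathbb Z^d}$ whose conditional law in each finite $\Delta$, given the loops outside, is
$$
\pi^h_\Delta\ \propto\ \exp\Big(\int_0^\beta\Big[J\sum_{xy\cap\Delta\ne\emptyset}\omega_x\cdot\omega_y+\sum_{x\in\Delta}h\cdot\omega_x\Big]d\tau\Big)\prod_{x\in\Delta}\lambda_\infty(d\omega_x).
$$
It is *tempered* if $\sum_xe^{-\kappa|x|}\|\omega_x\|^2<\infty$ almost surely for every $\kappa>0$.

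**Proposition 6.** *If $\partial_ip$ jumps at $h_*$, there are two distinct tempered Euclidean Gibbs measures at $h_*$.*

*Proof.* Fix a sign. By convexity, there are fields $h'_L\to h_*$ with $\partial_ip_\Lambda(h'_L)\to\partial_i^\pm p(h_*)$. Let $\mu_L$ be the normalized loop measure in (1) at the field $h'_L$. By Jensen's inequality and $|\sum_{xy}q_x\cdot q_y|\le d\sum_x|q_x|^2$,
$$
\mu_L(\|\omega_0\|^2)\le\frac1N\log\mu_L\big(e^{\sum_x\|\omega_x\|^2}\big)
\le\log\frac{\lambda_\infty\big(e^{(dJ+1)\|\omega\|^2+\int h'_L\cdot\omega}\big)}{\lambda_\infty\big(e^{-dJ\|\omega\|^2+\int h'_L\cdot\omega}\big)}\le C. \tag{10}
$$

Fix $\Delta$. With probability at least $1-C_\Delta/K^2$, all loops adjacent to $\Delta$ have norm at most $K$. On that event, the density of $\pi_\Delta^{h'_L}$ is bounded by a fixed $\lambda_\infty^{\otimes\Delta}$-integrable function. So the $\Delta$-marginals of the $\mu_L$ have uniformly integrable densities. By weak compactness in $L^1$, a diagonal argument and Kolmogorov's extension theorem, a subsequence converges to a probability measure $\mu^\pm$ on all bounded measurable local functions.

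For such a function $g$, the function $\pi_\Delta^hg$ is again bounded and local. On the event above, it converges uniformly to $\pi_\Delta^{h_*}g$ as $h\to h_*$. The identity $\mu_L(g)=\mu_L(\pi_\Delta^{h'_L}g)$ therefore passes to the limit, so $\mu^\pm$ is a Gibbs measure.

By (10), $\mu^\pm$ is tempered and first moments converge. Thus $\mu^\pm\big(\int_0^\beta\omega_0^i\,d\tau\big)=\partial_i^\pm p(h_*)$, and $\mu^+\ne\mu^-$. ∎

## Appendix. Existence of the pressure

Fix $\beta,m,J,h$. For a graph $\Gamma$ with $N$ vertices and degrees at most $2d$, let $F(\Gamma)=\log\operatorname{Tr}e^{-\beta H_\Gamma}$. Let $\ell(\kappa)$ be the same quantity for one oscillator with potential $U(u)-h\cdot u-\kappa|u|^2$. It is finite and increasing in $\kappa$.

Multiply the couplings on $k$ chosen edges by $s$, and call the resulting log-trace $F_s$. By (1) and Hölder's inequality, $F_s$ is convex in $s$. For $K\ge1$, the bound $|q\cdot q'|\le(|q|^2+|q'|^2)/2$ gives
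$$
F_0\ge N\ell(-dJ),\qquad F_{\pm K}\le N\ell(dJ)+2k\big(\ell(KdJ)-\ell(dJ)\big).
$$
By convexity, deleting the $k$ edges changes $F$ by at most
$$
|F_1-F_0|\le\frac{\max_\pm F_{\pm K}-F_0}K\le\frac{CN}K+C_Kk,
$$
where $C$ and $C_K$ do not depend on $\Gamma$.

Let $\Gamma$ run through the tori, or through a van Hove sequence with free boundary conditions. Deleting at most $dN/b+o(N)$ edges splits $\Gamma$ into cubes $Q_b$ of side $b$ and $o(N)$ isolated vertices. Hence
$$
\limsup\Big|\frac{F(\Gamma)}N-\frac{F(Q_b)}{b^d}\Big|\le\frac CK+\frac{dC_K}b .
$$
Choosing first $K$ and then $b$ makes the right side arbitrarily small. So $F(\Gamma)/N$ converges along all these sequences to the same finite limit. ∎
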